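\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Ca}{\mathcal{C}_{\alpha}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Coalescence time of loop clusters]{The coalescence time of Markovian loop clusters for arbitrary killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the coalescent process of loop clusters defined by a simple random walk killed at a constant rate on a large regular graph. Under a spectral assumption and a local assumption on the graph, we prove that, with probability tending to one uniformly in the killing rate, the last two clusters merge at the very moment when the last vertex is covered. The law of this time is expressed with a gamma subordinator. The result applies to the complete graph, to regular expanders of diverging degree or girth, to the hypercube and to the tori of dimension at least three. For the transitive graphs of this class we list all the limit laws and find the exact range of killing rates in which the Gumbel law appears. An example shows that neither assumption can be removed.
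\end{abstract}
\maketitle

\section*{Introduction}
A Poissonian ensemble of Markov loops, or loop soup, is a Poisson point process whose intensity is a multiple $\alpha\mu$ of the loop measure of a Markov process. It was defined for planar Brownian motion by Lawler and Werner \cite{lw}, and the theory on graphs is developed in \cite{stfl}. Le Jan and Lemaire \cite{LJL} regarded $\alpha$ as a time, so that the clusters of intersecting loops form a coalescent process on the vertices. On a graph with $n$ vertices, this process has a \emph{cover time} $T_n$, at which the last isolated vertex disappears, and a \emph{coalescence time} $\tau_n\geq T_n$, at which a single cluster remains. For the complete graph with killing rate $\kappa$ proportional to $n$, they proved that both times have Gumbel fluctuations, as in the random graph of Erd\H{o}s and R\'enyi \cite{ER}. They also noted that their argument for $\tau_n$ extends down to $\kappa$ of order $n/\log n$.

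The purpose of this paper is to remove every restriction on the killing rate, and to replace the complete graph by a large class of regular graphs, including graphs of bounded degree. Our main result, Theorem \ref{main}, states that on these graphs
\[
\sup_{\kappa>0}\Pd(\tau_n\neq T_n)\underset{n\to+\infty}{\longrightarrow}0,
\]
and gives the asymptotic law of $\tau_n$ by one formula valid for all $\kappa$. On a transitive graph, $\tau_n$ behaves as the first time at which a gamma subordinator with drift exceeds $\log n+\xi$, where $\xi$ is an independent Gumbel variable.

The proof in \cite{LJL} adds up the probabilities that the subsets of vertices are separated from their complements. For small $\kappa$ this sum is dominated by the rare event that long loops are scarce, and it is no longer informative. We condition instead on the durations of the long loops. The sum over large subsets is replaced by a differential inequality for the number of large clusters.

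Section 1 introduces the model and the two assumptions on the graph. Section 2 contains estimates on the Green's function, on cuts and on long loops. The cover time is studied in Section 3 and the coalescence time in Section 4. Section 5 draws the consequences:
\begin{itemize}
\item On transitive graphs, we obtain the complete list of limit laws of $\tau_n$.
\item On the complete graph, the Gumbel law holds if and only if $\kappa/\log n\to+\infty$. On a torus of fixed dimension at least three, it holds if and only if $n\kappa/\sqrt{\log n}\to+\infty$.
\item On the product of a torus by a clique, $\tau_n$ can exceed $T_n$ by a constant factor. This shows that both assumptions are needed.
\end{itemize}

\section{Setting}
We consider a sequence of connected simple $d$-regular graphs $\mathcal{G}=(X,\mathcal{E})$ whose number of vertices $n$ tends to $+\infty$. The degree $d\geq2$ may depend on $n$. Each edge has unit conductance and the killing rate is $\kappa>0$ at each vertex. Let $Q$ be the transition matrix of the simple random walk, and set
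\[
\epsilon=\frac{\kappa}{d},\qquad z=\frac1{1+\epsilon},\qquad b=\frac{z^2}{d},\qquad s=\frac{1}{n\epsilon(1+\epsilon)}=\frac{z^2}{n(1-z)}.
\]
The killed walk has transition matrix $zQ$.

\subsection{Loop measure}
A based loop $(x_1,\ldots,x_k)$ of length $k\geq2$ has weight $\frac{z^k}{k}Q_{x_1x_2}\cdots Q_{x_kx_1}$. Forgetting the base point gives the loop measure $\mu$. In particular, each edge carries a loop of length two and of mass $z^2/d^2$. In inclusions and intersections, a loop $\ell$ stands for the set of vertices it visits. For $F\subset X$, set
\[
m(F)=\mu(\ell\text{ meets }F),\qquad w(F)=\mu(\ell\text{ meets both }F\text{ and }F^c),
\]
and $w_x=w(\{x\})=m(\{x\})$. The restriction of a matrix $A$ to $F\times F$ is denoted by $A_F$. Set $g=(I-zQ)^{-1}$ and $g^F=(I-zQ_F)^{-1}$. We shall use the identities (see \cite{stfl} or \cite[Section 2]{LJL})
\begin{equation}\label{det}
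m(F)=\log\det g_F,\qquad \mu(x\in\ell\subset F)=\log g^F_{xx}\quad\text{for }x\in F.
\end{equation}

\subsection{Coalescent process}
Loops arrive according to a Poisson point process with intensity $d\alpha\otimes\mu$. The edges traversed up to time $\alpha$ define a partition $\Ca$ of $X$ into clusters. Let $S_\alpha$ be the number of isolated vertices, that is, of vertices not yet visited at time $\alpha$. Then
\[
T_n=\inf\{\alpha:\ S_\alpha=0\},\qquad \tau_n=\inf\{\alpha:\ \Ca=\{X\}\}.
\]

\subsection{Assumptions on the graph}
Let $0=\gamma_1<\gamma_2\leq\cdots\leq\gamma_n\leq2$ be the eigenvalues of $\Delta=I-Q$. Let $(\varphi_i)$ be a corresponding basis of eigenvectors, orthonormal for the counting measure. We write $\gamma=\gamma_2$ for the spectral gap.

\begin{itemize}
\item[(H1)] There exist $\theta\in(0,1]$ and $B\geq1$ such that, for every $n$ and every $x\in X$,
\[
\sum_{i\geq2}\frac{(1-\gamma_i)^2}{\gamma_i^{1+\theta}}\,\varphi_i(x)^2\leq\frac Bd.
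\]
\item[(H2)] For every $K$ there exists $c_K>0$ such that, for $n$ large enough,
\[
w(F)\geq w_x+c_Kb
\]
for every $\kappa>0$, every connected set $F$ with $2\leq|F|\leq K$ and every $x\in F$.
\end{itemize}

Assumption (H1) says roughly that the spectral dimension exceeds two. Assumption (H2) says that a small connected set is harder to cut off than a single vertex. The following proposition is proved in the Appendix.

\begin{proposition}\label{examples}
Assumption \emph{(H2)} holds whenever $d\to+\infty$. Both assumptions hold for:
\begin{itemize}
\item[(i)] regular graphs with $\gamma$ bounded away from $0$ and $d\to+\infty$, in particular the complete graphs;
\item[(ii)] regular graphs with $\gamma$ bounded away from $0$, $d\geq3$ and girth tending to $+\infty$;
\item[(iii)] the hypercubes $\{0,1\}^d$;
\item[(iv)] the tori $\ZZ_N^q=(\ZZ/N\ZZ)^q$ of fixed dimension $q\geq3$.
\end{itemize}
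\end{proposition}

Throughout Sections 2 to 4 we assume (H1), and we set $\delta=\theta/20$. The letters $c,C$ denote positive constants, which may change from line to line and depend neither on $n$ nor on $\kappa$. A subscript indicates a further dependence. Estimates are stated for $n$ larger than a threshold that does not depend on $\kappa$. Summing (H1) over $x$ gives
\begin{equation}\label{gap}
\gamma^{-1}\leq Cn/d,\qquad \gamma\geq cn^{-1/(1+\theta)}\geq cn^{-1+10\delta},\qquad \sum_{i\geq2}\gamma_i^{-1}\leq Cn.
\end{equation}

\section{General estimates on the loop measure}
\subsection{The Green's function}
Let $J$ be the matrix with all entries equal to $1$. We separate the contribution of the constant eigenvector by writing
\[
g=h+sJ.
\]
The eigenvalues of $h$ on $\varphi_1$ and on $\varphi_i$, $i\geq2$, are respectively
\begin{equation}\label{eigen}
1+z\qquad\text{and}\qquad\frac{1+\epsilon}{\gamma_i+\epsilon}.
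\end{equation}
Hence $g\geq h\geq I/2$ as quadratic forms. Define
\[
\capa(F)=\sum_{x,y\in F}(h_F^{-1})_{xy}=\sup\Big\{2\sum_xf(x)-\langle f,hf\rangle:\ f=0\text{ on }F^c\Big\}.
\]
This is a nondecreasing function of $F$, with $\capa(\{x\})=1/h_{xx}$, and
\begin{equation}\label{rankone}
\det g_F=(1+s\capa(F))\det h_F.
\end{equation}
Two distinct vertices $x,y$ are called \emph{close} if $|h_{xy}|>\eta$, where $\eta=\sqrt b/\log^3n$. Let $\partial F$ be the set of edges joining $F$ to $F^c$.

\begin{lem}\label{green}
For every $\kappa>0$:
\begin{itemize}
\item[(i)] $1\leq h_{xx}\leq1+Cb$, $g_{xx}\geq1+\max(b,s)$, and $|h_{xy}|\leq Cz/d$ for $x\neq y$;
\item[(ii)] each vertex is close to at most $\log^Cn$ vertices;
\item[(iii)] if $x\in F$ and $|F|\leq n/2$, then $g^F_{xx}\leq1+Cb$ and $|\partial F|\geq cd|F|^{\theta/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $h=I+zQ+R$, where
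\[
R=\sum_{i\geq2}\frac{z^2(1-\gamma_i)^2}{1-z(1-\gamma_i)}\varphi_i\varphi_i^{\top}.
\]
The denominators are at least $\gamma_i/2$. So $R$ is positive semidefinite and $R_{xx}\leq4Bb$, whence $|R_{xy}|\leq4Bb$. Moreover $g_{xx}\geq1+z^2(Q^2)_{xx}=1+b$.

(ii) By (i), there is no close pair unless $d\leq C\log^6n$. In that case $a=\eta/z^2\geq c\log^{-6}n$. Set $u=(a/4B)^{1/\theta}$, and write $R=R'+R''$ according to whether $\gamma_i\geq u$ or $\gamma_i<u$. By (H1), $|R''_{xy}|\leq2Bz^2u^\theta=\eta/2$. A vertex $y$ that is close to $x$ is therefore either a neighbour of $x$ or satisfies $|R'_{xy}|>\eta/2$. As $\sum_y(R'_{xy})^2\leq4z^4/u^2$, there are at most $d+16/(ua)^2$ such vertices.

(iii) If $f$ vanishes on $F^c$, then $\langle f,\varphi_1\rangle^2\leq\|f\|^2/2$, and so $\langle f,\Delta f\rangle\geq\gamma\langle f,\varphi_1\rangle^2$. Thus $\Delta_F\geq\frac12\Delta'_F$, where $\Delta'=\Delta+\gamma\varphi_1\varphi_1^\top$. Let $v=Q\un_{\{x\}}$, and extend the matrices indexed by $F$ by zero. We use first the entrywise bound $g^F\leq\Delta_F^{-1}$, then the variational formula for the inverse of a positive definite matrix:
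\[
\frac{g^F_{xx}-1}{z^2}=\langle v,g^Fv\rangle\leq\langle v,\Delta_F^{-1}v\rangle\leq2\langle v,(\Delta')^{-1}v\rangle=\frac2{n\gamma}+2\sum_{i\geq2}\frac{(1-\gamma_i)^2}{\gamma_i}\varphi_i(x)^2.
\]
This is at most $C/d$ by (H1) and \eqref{gap}.

The last bound follows from the usual Nash argument. For $u\leq1/2$, (H1) gives $\sum_{i\geq2,\,\gamma_i\leq u}\varphi_i(y)^2\leq4Bu^{1+\theta}$ for all $y$. Since $\langle\un_F,\Delta\un_F\rangle=|\partial F|/d$,
\[
\frac{|F|}2\leq\sum_{i\geq2}\langle\un_F,\varphi_i\rangle^2\leq\frac{|\partial F|}{du}+4B|F|^2u^{1+\theta}.
\]
It remains to take $u=(16B|F|)^{-1/(1+\theta)}$.
\end{proof}

Since $g\geq I/2$, we have $\det g_{\{x,y\}}\geq1/4$ for $x\neq y$. Hence, by \eqref{det},
\begin{equation}\label{pair}
\mu(\ell\text{ visits }x\text{ and }y)=\log\Big(1+\frac{g_{xy}^2}{\det g_{\{x,y\}}}\Big)\leq8(h_{xy}^2+s^2).
\end{equation}

\subsection{Loops crossing a cut}
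\begin{lem}\label{cuts}
Assume that $s\leq n^{-\delta}$, and set $\omega=b+s$.
\begin{itemize}
\item[(i)] $c\omega\leq w_x\leq C\omega$ for every $x$.
\item[(ii)] If $x\neq y$ and $h_{xx}\geq h_{yy}$, then
\[
m(\{x,y\})\geq w_x+c\omega\qquad\text{and}\qquad\capa(\{x,y\})\geq\capa(\{x\})+c.
\]
\item[(iii)] For every $a>0$ there exists $K$ such that $w(F)\geq a\omega$ whenever $K<|F|<n-K$.
\item[(iv)] Under \emph{(H2)}, $w(F)\geq w_x+c_K\omega$ for every connected set $F\ni x$ with $2\leq|F|\leq K$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (i) follows from $w_x=\log g_{xx}$ and Lemma \ref{green}(i), which also give $w_x\geq s/2$. Fix $k\geq2$, and let $x\in F'\subset F$ with $|F'|=k$ and $|F|\leq n/2$. By Bonferroni's inequality and \eqref{pair},
\[
m(F')\geq w_x+(k-1)s/2-C_k(b+s^2).
\]
By Lemma \ref{green}(iii), the loops that meet $F'$ and stay in $F$ have mass at most $Ckb$. Therefore
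\begin{equation}\label{cutlong}
m(F)\geq w(F)\geq w_x+(k-1)s/4-C_kb.
\end{equation}
A convex combination of (H2) and \eqref{cutlong}, with $k=2$, gives (iv). The loops of length two that visit $y$ and avoid $x$ show that $m(\{x,y\})\geq w_x+b/2$, and the first part of (ii) follows in the same way. For the second part,
\[
\capa(\{x,y\})-\frac1{h_{xx}}=\frac{(h_{xx}-h_{xy})^2}{h_{xx}(h_{xx}h_{yy}-h_{xy}^2)}.
\]
The denominator is bounded, and $h_{xx}-h_{xy}\geq\frac12(h_{xx}+h_{yy}-2h_{xy})\geq\frac12$.

In (iii) we may assume $|F|\leq n/2$, because $w(F)=w(F^c)$. The loops of length two give $w(F)\geq|\partial F|z^2/d^2\geq cK^{\theta/2}b$. Choose $k\geq8a+1$, then $K\geq k$ with $cK^{\theta/2}\geq C_k+2a$, and average this bound with \eqref{cutlong}.
\end{proof}

\subsection{Long loops}\label{seclong}
We say that the killing is \emph{strong} if $\epsilon\geq n^{-1+\delta}$, and \emph{weak} otherwise. Strong killing implies $s\leq n^{-\delta}$, so Lemma \ref{cuts} applies. In this subsection the killing is weak, and we set $L=n^{1-3\delta}$. By \eqref{gap}, $L\gamma\geq cn^{7\delta}$.

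Consider the random walk with generator $-\Delta$. Let $\sigma_t$ be the sum over $x$ of its laws started from $x$, restricted to the nonconstant paths on $[0,t]$ that end at $x$. Let $|\sigma_t|$ be the total mass, and $\bar\sigma_t=\sigma_t/|\sigma_t|$. As $\int_0^\infty e^{-(1+\epsilon)t}\frac{t^k}{k!}\frac{dt}t=\frac{z^k}k$, the measure $\mu$ is the image of $\int_0^\infty e^{-\epsilon t}\sigma_t\frac{dt}t$ under the map that forgets the holding times. We identify the two, and call $t$ the duration of the loop. Then
\[
\mu=\mu_0+\nu+\nu',
\]
where $\mu_0$ is the loop measure with $\epsilon$ replaced by $1/L$, and
\[
\nu=\int_L^\infty(e^{-\epsilon t}-e^{-t/L})\sigma_t\frac{dt}t,\qquad\nu'=\int_0^L(e^{-\epsilon t}-e^{-t/L})\sigma_t\frac{dt}t.
\]
The loop process is accordingly the union of three independent processes, whose loops we call \emph{short}, \emph{long} and \emph{residual}. Let $D_\alpha$ be the total duration of the long loops that have arrived by time $\alpha$. Let $(\Gamma_\alpha)_{\alpha\geq0}$ denote a gamma subordinator, with L\'evy measure $e^{-t}dt/t$, so that $\Gamma_\alpha$ has law Gamma$(\alpha,1)$.

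\begin{lem}\label{long}\
\begin{itemize}
\item[(i)] When $\epsilon$ is replaced by $1/L$, the quantities $h_{xx}$ and $\capa(F)$ are multiplied by $1+O(n^{-7\delta})$.
\item[(ii)] For $t\geq L$ and $1\leq|F|\leq K$,
\[
\bar\sigma_t(\ell\text{ avoids }F)=\exp\Big(-\frac tn\capa(F)\big(1+O_K(n^{-7\delta})\big)\Big).
\]
\item[(iii)] $\nu'(\ell\ni x)\leq Cn^{-3\delta}$ for every $x$.
\item[(iv)] Take at most $n$ independent loops with laws $\bar\sigma_{t_j}$, where $t_j\geq L$. With probability $1-O(n^{-\delta})$, the first one visits at least $n^{1-4\delta}$ vertices and meets all the others.
\item[(v)] $D$ and $\Gamma$ can be coupled so that $\Ed|D_\alpha-\Gamma_\alpha/\epsilon|\leq3L\alpha$ for all $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Formula \eqref{eigen} defines a positive definite matrix $h$ for every real parameter $\epsilon\in[-1/L,1/L]$. On this interval its eigenvalues vary by factors $1+O(1/(L\gamma))$. The same is then true of $h_{xx}$ and of $\capa(F)$.

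(ii) We have $\sigma_t(\ell\text{ avoids }F)=\Tr e^{-t\Delta_{F^c}}-|F^c|e^{-t}$. Let $\beta=\beta(F)$ be the smallest eigenvalue of $\Delta_{F^c}$. By interlacing, the other eigenvalues are at least $\gamma$. For every nonempty proper subset $F$,
\begin{equation}\label{beta}
\gamma|F|/n\leq\beta(F)\leq|F|/(n-|F|).
\end{equation}
Indeed, the upper bound is given by the test function $\un_{F^c}$. The lower bound holds because $\langle f,\varphi_1\rangle^2\leq(1-|F|/n)\|f\|^2$ when $f$ vanishes on $F$. For $|F|\leq K$ we get $\beta\leq\min(\gamma/4,1/L)$. As $\gamma\leq2$, it follows that
\begin{equation}\label{mass}
|\sigma_t|=1+O(ne^{-t\gamma/2}),\qquad-\log\bar\sigma_t(\ell\text{ avoids }F)=t\beta+O(ne^{-t\gamma/4}).
\end{equation}
To evaluate $\beta$, give the parameter $\epsilon$ the value $-\beta$ in the algebraic identity \eqref{rankone}. Then $I-zQ=z(\Delta-\beta I)$ is invertible, while its restriction to $F^c$ is singular. By Jacobi's identity, $\det g_F=0$. So $\capa(F)=-1/s=n\beta(1-\beta)$ at this value of the parameter. We conclude by the proof of (i), since $\capa(F)\geq c$.

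(iii) The eigenvalues of $\Delta$ and $\Delta_{X\setminus\{x\}}$ interlace, so
\[
\sigma_t(\ell\ni x)\leq\Tr e^{-t\Delta}-\Tr e^{-t\Delta_{X\setminus\{x\}}}\leq t\beta(\{x\})+e^{-t\gamma}.
\]
Since $(e^{-\epsilon t}-e^{-t/L})/t\leq1/L$, we obtain $\nu'(\ell\ni x)\leq L/(n-1)+1/(L\gamma)$.

(iv) Let $p_u=e^{-u\Delta}$. For $u\geq L/2$ we have $p_u(x,x)\leq1/n+e^{-u\gamma}\leq2/n$. Under $\bar\sigma_t$, the probability that the positions at two independent uniform times coincide is at most
\[
\frac1{t|\sigma_t|}\int_0^t\sum_xp_u(x,x)p_{t-u}(x,x)\,du\leq\frac8{tn}\int_0^{t/2}\Tr p_u\,du\leq\frac8{tn}\Big(\frac t2+Cn\Big)\leq\frac CL.
\]
By the Cauchy--Schwarz inequality, this probability is at least the mean of the inverse of the number of visited vertices. Markov's inequality gives the assertion on the first loop. By \eqref{beta}, another loop avoids a given set of at least $n^{1-4\delta}$ vertices with probability at most $2n\exp(-L\gamma n^{-4\delta})\leq2n\exp(-cn^{3\delta})$.

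(v) The L\'evy densities of $D$ and $\Gamma/\epsilon$ are
\[
f_1(t)=\un_{\{t>L\}}(e^{-\epsilon t}-e^{-t/L})|\sigma_t|/t\qquad\text{and}\qquad f_2(t)=e^{-\epsilon t}/t.
\]
By \eqref{mass}, $\int_0^\infty t|f_1-f_2|\,dt\leq3L$. It suffices to let the two processes share the jumps of intensity $\min(f_1,f_2)$.
\end{proof}

\section{Asymptotics for cover time}
Define the random variable
\begin{equation}\label{Theta}
\Theta_\alpha=\sum_{x\in X}h_{xx}^{-\alpha}\exp\Big(-\frac{s\,\Gamma_\alpha}{h_{xx}}\Big),\qquad\text{where }h_{xx}=g_{xx}-s.
\end{equation}
The number of isolated vertices is approximately Poisson with this random parameter.

\begin{proposition}\label{cover}
Assume \emph{(H1)}. For every $k\in\NN$,
\[
\sup_{\kappa>0,\ \alpha\geq0}\Big|\Pd(S_\alpha=k)-\Ed\Big(e^{-\Theta_\alpha}\frac{\Theta_\alpha^k}{k!}\Big)\Big|\underset{n\to+\infty}{\longrightarrow}0.
\]
\end{proposition}

We first fix some notation for this section and the next. It is enough to argue along an arbitrary sequence of killing rates, and we may assume that they are all strong or all weak. For strong killing, set $\mu_0=\mu$, $\nu=\nu'=0$ and $D=0$, so that every loop is short.

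\emph{In the proofs of Sections 3 and 4, the symbols $m,w,\omega,h,\capa,\eta$ and the word ``close'' refer to $\mu_0$.} The parameters of $\mu_0$ are written $b_0,s_0$, so that $\omega=b_0+s_0$. The letters $b,s,\epsilon$ keep their original meaning, and the original matrix $h$, which appears in \eqref{Theta}, is written $h^{(\kappa)}$. In both cases $s_0\leq n^{-\delta}$, so Lemma \ref{cuts} applies to $\mu_0$.

We shall only need the times $\alpha\leq\alpha^*$, where
\[
\alpha^*=\frac{\log^2n}{b+\min(s,1)}.
\]
Note that $\alpha^*\geq\frac12\log^2n$ and $\alpha^*\omega\leq\log^2n$. For weak killing, also $\alpha^*\leq2n^\delta\log^2n$. Set
\begin{gather*}
U_\alpha=\min(D_\alpha/n,\log^2n),\qquad\chi_\alpha=\alpha\omega+U_\alpha,\\
\Phi_\alpha(F)=\alpha m(F)+U_\alpha\capa(F),\qquad\Lambda_\alpha=\sum_{x\in X}e^{-\Phi_\alpha(\{x\})}.
\end{gather*}
By Lemmas \ref{green}(i) and \ref{cuts}(i),
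\begin{equation}\label{size}
c\chi_\alpha\leq\Phi_\alpha(\{x\})\leq C\chi_\alpha,\qquad ne^{-C\chi_\alpha}\leq\Lambda_\alpha\leq ne^{-c\chi_\alpha}.
\end{equation}
By Lemma \ref{cuts}(ii) and monotonicity, every set $F$ with $|F|\geq2$ contains a vertex $x$ such that
\begin{equation}\label{gain}
\Phi_\alpha(F)\geq\Phi_\alpha(\{x\})+c\chi_\alpha.
\end{equation}

Let $\Pd_D$ and $\Ed_D$ denote conditioning on the whole process $D$. Under $\Pd_D$ the long loops are independent, and a loop of duration $t$ has law $\bar\sigma_t$. By Lemma \ref{long}(i) and (ii), for sets $F$ of bounded size,
\begin{equation}\label{avoid}
\Pd_D(\text{no long loop meets }F\text{ by time }\alpha)\leq(1+o(1))e^{-U_\alpha\capa(F)},
\end{equation}
and the two sides are equivalent when $U_\alpha<\log^2n$. By Lemma \ref{long}(iii),
\begin{equation}\label{residual}
\alpha^*\max_x\nu'(\ell\ni x)\longrightarrow0.
\end{equation}
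These estimates, like those of the next lemma, are uniform in the realization of $D$.

\begin{lem}\label{poisson}
For every $k\in\NN$, uniformly in $\alpha\leq\alpha^*$,
\[
\Pd_D(S_\alpha=k)=e^{-\Lambda_\alpha}\Lambda_\alpha^k/k!+o(1).
\]
Moreover, $\Lambda_{\alpha^*}$ tends to $0$ in probability.
\end{lem}

\begin{proof}
We drop the index $\alpha$. If $U=\log^2n$, then $\Ed_D(S)\leq2\Lambda=o(1)$ and the first assertion is clear. Otherwise, by \eqref{avoid} and \eqref{residual}, the $j$-th factorial moment of $S$ is
\[
\Ed_D(S)_j=(1+o(1))\sum_{x_1,\ldots,x_j\text{ distinct}}e^{-\Phi(\{x_1,\ldots,x_j\})}.
\]
Split $F=\{x_1,\ldots,x_j\}$ into its connected components $F_i$ for the relation of closeness. By \eqref{pair},
\[
\alpha\Big|m(F)-\sum_im(F_i)\Big|\leq C_j\alpha^*(\eta^2+s_0^2)\leq C_j(\log^{-4}n+s_0\log^2n).
\]
The matrix $h_F$ and its block-diagonal part are both at least $I/2$, and their entries differ by at most $\eta$. Hence
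\[
U\Big|\capa(F)-\sum_i\capa(F_i)\Big|\leq C_j\eta\log^2n\leq C_j/\log n.
\]
It follows that $\Phi(F)=\sum_i\Phi(F_i)+o(1)$.

By Lemma \ref{green}(ii) and \eqref{gain}, the sum of $e^{-\Phi(F')}$ over all possible components $F'$ with $2\leq|F'|\leq j$ is at most $(\log n)^{C_j}e^{-c\chi}\Lambda$. A tuple containing a close pair has at most $j-1$ components. Such tuples therefore contribute at most
\begin{equation}\label{error}
(\log n)^{C_j}e^{-c\chi}(1+\Lambda)^{j-1}.
\end{equation}
By \eqref{size}, the same bound holds for the terms in the expansion of $\Lambda^j$ that have two equal or two close indices. Again by \eqref{size}, either $\Lambda\geq\sqrt n$ or $\chi\geq c\log n$. In both cases \eqref{error} is $o((1+\Lambda)^j)$. We have shown that
\[
\Ed_D(S)_j=\Lambda^j+o\big((1+\Lambda)^j\big).
\]
The first assertion follows by the method of moments along subsequences on which $\Lambda$ has a finite limit, and by Chebyshev's inequality along those on which $\Lambda\to+\infty$.

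For strong killing, $\chi_{\alpha^*}=\log^2n$. For weak killing, Lemma \ref{long}(v) gives
\begin{equation}\label{coupling}
\sup_{\alpha\leq\alpha^*}\Ed\big|D_\alpha/n-(1+\epsilon)s\Gamma_\alpha\big|\leq3L\alpha^*/n\longrightarrow0.
\end{equation}
Since $\Gamma_{\alpha^*}/\alpha^*\to1$ in probability and $b_0\geq b/2$, we get $\chi_{\alpha^*}\geq\frac13\log^2n$ with probability tending to $1$. The second assertion now follows from \eqref{size}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Let $\alpha\leq\alpha^*$. We compare the exponents in $\Lambda_\alpha$ and in $\Theta_\alpha$.

For strong killing, $w_x=\log h_{xx}+s/h_{xx}+O(s^2)$. Also $\alpha s^2\leq n^{-\delta}\log^2n$, and this quantity is the variance of $s\Gamma_\alpha$. Hence $\Theta_\alpha/\Lambda_\alpha\to1$ in probability.

For weak killing, Lemma \ref{long}(i) gives
\[
w_x=\log(h_{xx}+s_0)=\log h^{(\kappa)}_{xx}+O(n^{-3\delta}),
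\]
and $\alpha^*n^{-3\delta}\to0$. We use the coupling \eqref{coupling} and Lemma \ref{long}(i) again. On the event $\{U_\alpha<\log^2n\}$, the ratio $\Theta_\alpha/\Lambda_\alpha$ tends to $1$ in probability. On its complement, both sums tend to $0$ in probability.

The function $\lambda\mapsto e^{-\lambda}\lambda^k$ is bounded, continuous at $0$, and Lipschitz as a function of $\log\lambda$. So Lemma \ref{poisson} proves the claim uniformly in $\alpha\leq\alpha^*$. Finally, $S_\alpha$ and $\Theta_\alpha$ are nonincreasing in $\alpha$, and both tend to $0$ in probability at $\alpha=\alpha^*$. This settles the case $\alpha>\alpha^*$.
\end{proof}

\section{Asymptotics for coalescence time}
\begin{theorem}\label{main}
Assume \emph{(H1)} and \emph{(H2)}, and fix $k\in\NN$. The following hold as $n\to+\infty$, uniformly in $\kappa>0$.
\begin{itemize}
\item[(i)] With probability tending to $1$, at every time $\alpha$ such that $S_\alpha\leq k$, the non-isolated vertices form a single cluster. In particular,
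\[
\sup_{\kappa>0}\Pd(\tau_n\neq T_n)\longrightarrow0.
\]
\item[(ii)] Uniformly in $\alpha\geq0$, the probability that $\Ca$ consists of $k$ isolated vertices and one other cluster is $\Ed(e^{-\Theta_\alpha}\Theta_\alpha^k/k!)+o(1)$. In particular,
\[
\sup_{\kappa>0,\ \alpha\geq0}\big|\Pd(\tau_n\leq\alpha)-\Ed(e^{-\Theta_\alpha})\big|\longrightarrow0.
\]
\end{itemize}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[(i)] For the complete graph with $\kappa/n$ constant, assertion (ii) is the theorem on the coalescence time in \cite[Section 5]{LJL}; see Section \ref{secKn} below. That regime was studied further by Lemaire \cite{Lem1}, who also considered more general multiple mergers \cite{Lem2}. For smaller killing rates, Le Jan \cite{LJ25} and Makowiec and Sapozhnikov \cite{MS} described the cluster sizes of the complete graph at a fixed time $\alpha$. The Gamma distribution appears in \cite{LJL,LJ25,MS}, and in \cite{MS} it arises as the limit of the rescaled total length of the loops.
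\item[(ii)] For independent edges, the equality of the two hitting times is due to Bollob\'as and Thomason \cite{BT} on the complete graph. Diskin and Geisler \cite{DG} proved it on regular graphs under conditions of edge expansion. Bergman and Leskel\"a \cite{BL} found the connectivity threshold of random hypergraphs whose edge sizes have a bounded second moment. On the complete graph, the loop sizes do not satisfy this moment condition when $\kappa=o(n)$.
\item[(iii)] Gumbel fluctuations for the cover time of a single random walk were established by Belius \cite{Bel} on tori, and by Berestycki, Hermon and Teyssier \cite{BHT} on transitive graphs. Broman and Camia \cite{BC} obtained them for subsets of $\ZZ^2$ covered by a loop soup whose killing is not too small. These works concern covering only.
\item[(iv)] Theorem \ref{main} gives no rate of convergence. It also leaves open the case of the two-dimensional torus, on which (H1) fails.
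\end{itemize}
\end{remark}

Assertion (ii) follows from (i) and Proposition \ref{cover}. We prove (i) by means of two lemmas, one for large clusters and one for small ones.

Fix an integer $K\geq2$, condition on $D$, and let $\alpha\leq\alpha^*$. Let $\Omega$ be the set of vertices visited by the long loops that have arrived by time $\alpha$. Let $\mathcal{A}$ be the event that either there is no such loop, or these loops form a single cluster with more than $K$ vertices. The idea is to place all these long loops first, and then to add the short ones. For $0\leq u\leq\alpha$, let $\pi_u$ be the partition generated by the set $\Omega$ and by the short loops that have arrived by time $u$.

A block of $\pi_u$ is \emph{large} if it has more than $K$ vertices, and \emph{small} otherwise. Let $Y_u$ be the positive part of the number of large blocks minus one. Let $W_u$ be the union of the small blocks, and $W'_u$ the union of those that are not singletons. Finally, set
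\[
\bar w=\max_xw_x,\qquad\rho=\min\{w(F):\ K<|F|<n-K\}.
\]

The first lemma is modelled on the comparison of the number of components with a death process, which is classical in network reliability; see Lomonosov and Polesskii \cite{LP}. Here only the large blocks are counted, and the small ones act as a source.

\begin{lem}\label{drift}
We have
\[
\Ed_D(Y_\alpha\un_{\mathcal{A}})\leq\bar w\int_0^\alpha e^{-\rho(\alpha-u)/2}\,\Ed_D(|W_u|\un_{\mathcal{A}})\,du.
\]
\end{lem}

\begin{proof}
Given $\Omega$, the process $(\pi_u)$ is a Markov chain with $Y_0=0$. For a loop $\ell$, let $j(\ell)$ be the number of large blocks $F$ such that $\ell$ meets both $F$ and $F^c$. We claim that the arrival of $\ell$ changes $Y$ by at most
\[
-\tfrac12j(\ell)+\un_{\{\ell\text{ meets }W\}}.
\]
If $\ell$ meets $j\geq2$ large blocks, then $j(\ell)=j$ and the change is $1-j\leq-j/2$. If it meets exactly one, the change is $0$, and $j(\ell)=1$ only if $\ell$ meets $W$. If it meets none, then it meets $W$ and the change is at most $1$. This proves the claim.

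Integrating against $\mu_0$, we see that the drift of $Y$ is at most
\[
-\frac12\sum_{F\text{ large}}w(F)+\bar w|W|\leq-\frac\rho2Y+\bar w|W|.
\]
The last inequality holds because, when $Y\geq1$, every large block satisfies $K<|F|<n-K$. We solve the resulting differential inequality and integrate over the event $\mathcal{A}$, which depends only on the long loops.
\end{proof}

\begin{lem}\label{small}
For $0\leq u\leq\alpha$,
\begin{align*}
\Ed_D(|W_u\setminus W'_u|)&\leq2e^{\bar w(\alpha-u)}\Lambda_\alpha,\\
\Ed_D(|W'_u|\un_{\mathcal{A}})&\leq C_Ke^{-c_K\chi_\alpha}e^{2\bar w(\alpha-u)}\Lambda_\alpha.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{avoid}, a vertex $x$ is a singleton of $\pi_u$ with probability at most $2e^{-uw_x-U_\alpha/h_{xx}}$. This gives the first bound.

On $\mathcal{A}$, every block contained in $W'_u$ avoids $\Omega$ and contains a short loop. Regard the short loops as based loops. Let $a_{xy}$ be the mass of those whose first two vertices are $x$ and $y$. Then $a_{xy}=a_{yx}$, $\sum_ya_{xy}\leq w_x$, and $a_{xy}=0$ unless $x$ and $y$ are neighbours. Let $A_u^{xy}$ be the union of the clusters of $x$ and $y$ formed by the short loops at time $u$. Mecke's formula \cite[Theorem 4.1]{LastPenrose} and the symmetry of $a$ give
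\[
\Ed_D(|W'_u|\un_{\mathcal{A}})\leq2Ku\sum_{x,y:\ h_{xx}\geq h_{yy}}a_{xy}\,\Pd(|A^{xy}_u|\leq K)\,\Pd_D(x,y\notin\Omega).
\]
By \eqref{avoid} and Lemma \ref{cuts}(ii), the last factor is at most $2e^{-U_\alpha/h_{xx}-cU_\alpha}$.

The set $A^{xy}_u$ is connected in $\mathcal{G}$, and it grows at rate $w(A^{xy}_u)$. As long as it has at most $K$ vertices, this rate is at least $w_x+c_K\omega$, by Lemma \ref{cuts}(iv). Comparison with a Poisson process yields
\[
\Pd(|A^{xy}_u|\leq K)\leq C_K(1+u\omega)^Ke^{-uw_x-c_Ku\omega}.
\]
We sum over $y$ and absorb the powers of $u\omega$ by decreasing $c_K$. We obtain
\[
\Ed_D(|W'_u|\un_{\mathcal{A}})\leq C_Ke^{-c_K(u\omega+U_\alpha)}\sum_xe^{-uw_x-U_\alpha/h_{xx}}.
\]
We may assume that $c_K\omega\leq\bar w$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Fix $M>k+1$ and define the stopping time
\[
\alpha_M=\inf\{\alpha:\ \Lambda_\alpha\leq M\},
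\]
which is a function of $D$. By Lemma \ref{poisson}, $\Pd(\alpha_M\leq\alpha^*)\to1$, and we condition on a realization of $D$ for which this inequality holds. By right continuity, $\Lambda_{\alpha_M}\leq M$. Then \eqref{size} gives $\chi_{\alpha_M}\geq c\log n$.

\emph{Before time $\alpha_M$.} We have $\Lambda_\alpha>M$ for $\alpha<\alpha_M$. As $S_\alpha$ is nonincreasing, Lemma \ref{poisson} gives
\begin{equation}\label{before}
\Pd_D(S_\alpha\leq k\text{ for some }\alpha<\alpha_M)\leq e^{-M}\sum_{j\leq k}\frac{M^j}{j!}+o(1).
\end{equation}

\emph{At time $\alpha_M$.} By Lemma \ref{cuts}(i) and (iii), we can choose $K$, depending on $M$, so that $\rho\geq(4+2M^2)\bar w$. We apply the construction above with $\alpha=\alpha_M$.

By \eqref{size}, $D_u<n\log^2n$ for $u<\alpha_M$. So at most $1+n^{3\delta}\log^2n\leq n$ long loops have arrived by time $\alpha_M$. By Lemma \ref{long}(iv), $\Pd_D(\mathcal{A})\to1$. Lemmas \ref{drift} and \ref{small} then show that $\Pd_D(W'_{\alpha_M}\neq\emptyset)\to0$, and that
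\[
\Pd_D(Y_{\alpha_M}\geq1)\leq\frac{\bar w}{\rho/2-2\bar w}\,2M+o(1)\leq\frac2M+o(1).
\]
Let $\mathcal{I}$ be the set of singletons of $\pi_{\alpha_M}$. Since $\Ed_D|\mathcal{I}|\leq2M$, we have $\Pd_D(|\mathcal{I}|>M^2)\leq2/M$. The residual loops are independent of $\mathcal{I}$. By \eqref{residual}, with probability tending to $1$ none of them has met $\mathcal{I}$ by time $\alpha_M$.

Consequently, with probability at least $1-4/M-o(1)$, we have $|\mathcal{I}|\leq M^2$, and $\mathcal{C}_{\alpha_M}$ consists of the isolated vertices of $\mathcal{I}$ and of the single cluster $X\setminus\mathcal{I}$.

\emph{After time $\alpha_M$.} We claim that, on this event and up to a probability $o(1)$, the first loop to visit each $x\in\mathcal{I}$ also meets $X\setminus\mathcal{I}$.

If $d<\log n$, then by \eqref{avoid} and \eqref{gain} the expected number of edges inside $\mathcal{I}$ is at most $2dMe^{-c\chi_{\alpha_M}}=o(1)$. When there is no such edge, no loop is contained in $\mathcal{I}$.

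If $d\geq\log n$, we remove the conditioning on $D$ and use the strong Markov property of the whole loop process at time $\alpha_M$. The first loop to visit $x$ is contained in $\mathcal{I}$ with probability at most $\mu(\ell\subset\mathcal{I})/\mu(\ell\ni x)$. The denominator is at least $z^2/d$. The numerator is at most $\sum_{j\geq2}(M^2z/d)^j\leq2M^4z^2/d^2$. A union bound over $x\in\mathcal{I}$ proves the claim.

Thus, with probability at least $1-4/M-o(1)$, the non-isolated vertices form a single cluster at all times $\alpha\geq\alpha_M$. We combine this with \eqref{before}, and let $n$ and then $M$ tend to $+\infty$.
\end{proof}

\section{Limit laws and examples}
In this section all symbols refer again to the original measure $\mu$. We denote by $\xi$ a Gumbel variable, with $\Pd(\xi\leq y)=\exp(-e^{-y})$, and by $\mathcal{N}$ a standard Gaussian variable. The variables $\xi$, $\mathcal{N}$ and the process $\Gamma$ are independent.

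\subsection{Transitive graphs}
On a vertex-transitive graph $h_{xx}$ does not depend on $x$. Set
\[
v=\frac s{h_{xx}},\qquad r=\log h_{xx}+v,\qquad V=\frac{v^2\log n}r.
\]

\begin{corollary}\label{laws}
Assume that the graphs are vertex-transitive and satisfy \emph{(H1)} and \emph{(H2)}. Uniformly in $\kappa$ and $\alpha$,
\begin{equation}\label{passage}
\Pd(\tau_n\leq\alpha)=\Pd\big(\alpha\log h_{xx}+v\Gamma_\alpha\geq\log n+\xi\big)+o(1).
\end{equation}
For any sequence of killing rates, the following convergences in law hold.
\begin{itemize}
\item[(i)] If $V\to V_\infty\in[0,+\infty)$, then $r\tau_n-\log n\to\xi+\sqrt{V_\infty}\,\mathcal{N}$.
\item[(ii)] If $V\to+\infty$ and $v/\log n\to0$, then $(r\tau_n-\log n)/\sqrt V\to\mathcal{N}$.
\item[(iii)] If $(\log n)/v\to a\in(0,+\infty)$, then $\tau_n\to\inf\{\alpha:\ \Gamma_\alpha\geq a\}$.
\item[(iv)] If $v/\log n\to+\infty$, then $\tau_n\log(v/\log n)$ converges to an exponential variable of mean $1$.
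\end{itemize}
Some affine normalization of $\tau_n$ converges to the Gumbel law if and only if
\begin{equation}\label{criterion}
\frac{n\kappa}{d\sqrt{\min(d,\log n)\log n}}\longrightarrow+\infty.
\end{equation}
\end{corollary}

\begin{proof}
Set $Z_\alpha=\alpha\log h_{xx}+v\Gamma_\alpha$. Then $\Theta_\alpha=ne^{-Z_\alpha}$, so \eqref{passage} restates Theorem \ref{main}(ii). The variable $Z_\alpha$ has mean $r\alpha$ and variance $v^2\alpha$, and $v\leq r\leq v+C$.

In case (i), the boundedness of $V$ forces $v\to0$. Hence in cases (i) and (ii) we have $r=o(\log n)$ and $V\leq v\log n=o(\log^2n)$. For fixed $y$, take $\alpha=(\log n+y)/r$ in case (i) and $\alpha=(\log n+y\sqrt V)/r$ in case (ii). Then $\alpha\to+\infty$ and $v^2\alpha\sim V$, and the central limit theorem for $\Gamma_\alpha$ gives the result.

In case (iii), fix $\alpha$ and divide the inequality in \eqref{passage} by $v$. In case (iv), take $\alpha=y/\log(v/\log n)$ with $y>0$. As $\alpha\to0$, the variable $(\Gamma_\alpha)^\alpha$ converges to the uniform law on $[0,1]$, and $((\log n)/v)^\alpha=e^{-y}$. So \eqref{passage} tends to $1-e^{-y}$.

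Every sequence of killing rates has a subsequence that falls under one of the four cases. Only the limit with $V_\infty=0$ is of Gumbel type: the others have a Gaussian left tail or are bounded below. By the convergence of types theorem, a Gumbel limit exists if and only if $V\to0$. By Lemma \ref{green}(i), $v$ is of order $s$ and $r$ is of order $b+s$. So $V$ is of order
\[
\min\Big(s,\frac{s^2}b\Big)\log n=\min\Big(\frac z{n\epsilon},\frac d{(n\epsilon)^2}\Big)\log n.
\]
When $\epsilon\leq1$, this tends to $0$ exactly under \eqref{criterion}. When $\epsilon\geq1$, both properties hold.
\end{proof}

On the torus $\ZZ_N^q$ with $q\geq3$ fixed, condition \eqref{criterion} reads $n\kappa/\sqrt{\log n}\to+\infty$. On the hypercube it reads $2^d\kappa/d^2\to+\infty$.

\subsection{Complete graph}\label{secKn}
Here $d=n-1$ and $\gamma_i=n/(n-1)$ for $i\geq2$. Hence
\[
s=\frac{(n-1)^2}{n\kappa(n-1+\kappa)},\qquad0\leq h_{xx}-1\leq\frac{z^2}{n(n-1)}\leq\frac s{n-1}.
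\]
Both $r$ and $v$ are therefore equal to $\frac n{\kappa(n+\kappa)}(1+O(1/n))$, and Corollary \ref{laws} takes the following form.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|l|l}
\text{Killing rate}&\text{Normalized time}&\text{Limit}\\\hline
\kappa/\log n\to+\infty&\frac{n}{\kappa(n+\kappa)}\tau_n-\log n&\xi\\
\kappa/\log n\to a\in(0,+\infty)&\tau_n/\kappa-\log n&\xi+\mathcal{N}/\sqrt a\\
\kappa/\log n\to0,\ \kappa\log n\to+\infty&(\tau_n-\kappa\log n)/\sqrt{\kappa\log n}&\mathcal{N}\\
\kappa\log n\to a\in(0,+\infty)&\tau_n&\inf\{\alpha:\Gamma_\alpha\geq a\}\\
\kappa\log n\to0&\tau_n\log\frac1{\kappa\log n}&\text{Exp}(1)
\end{array}
\]
The first line contains the range $\kappa\geq cn/\log n$ reached in \cite{LJL}. It was already observed there that the Gumbel law holds for $T_n$ when $\kappa/\log n\to+\infty$, and that the factorial moments of $S_\alpha$ change when $\kappa$ is of order $\log n$. The last line agrees with Chang's result \cite{Chang} on the appearance of a loop covering the whole graph when $\kappa$ is a negative power of $n$.

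\subsection{A graph on which the two times differ}
Transitivity alone does not imply the conclusion of Theorem \ref{main}, even when the degree tends to infinity.

\begin{proposition}\label{counter}
Let $\mathcal{G}$ be the Cartesian product of $\ZZ_N^3$ and the complete graph $K_j$, and choose $\kappa$ so that $z=9/10$. For every sufficiently large fixed $j$, assumption \emph{(H1)} holds, and $\Pd(\tau_n\geq\frac76T_n)\to1$ as $N\to+\infty$.
\end{proposition}

So (H2) cannot be removed. Letting $j$ tend to $+\infty$ slowly with $N$ gives transitive graphs that satisfy (H2) and on which the conclusion still fails. Thus the constant $B$ in (H1) cannot be allowed to tend to $+\infty$, however slowly.

\begin{proof}
The degree is $d=j+5$. The eigenvalues of $\Delta$ are $6\gamma'/d$ and $(6\gamma'+j)/d$, where $\gamma'$ runs over the corresponding eigenvalues of the torus. For fixed $j$, (H1) therefore follows from the case of the torus.

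Call the copies of $K_j$ fibres. The next two estimates hold as $j\to+\infty$, uniformly in $N\geq4$. The walks that stay in a fibre give $(Q^k)_{xx}\geq(1-o(1))/j$ for each fixed $k\geq2$. Hence
\[
jw_x\geq\frac{z^2}{1-z}-o(1)=8.1-o(1).
\]
Now let $F$ be a fibre, and let $x\in F$ and $y\notin F$ be neighbours. A walk of length $k\geq2$ from $y$ to $x$ either changes fibre at least twice, or changes fibre once and makes a step inside a fibre. So $(Q^k)_{yx}\leq Ck^2/j^2$, and $g_{yx}=z/d+O(j^{-2})$. The integral under $\mu$ of the number of jumps from $x$ to $y$ is $(z/d)g_{yx}$. There are $6j$ such pairs $(x,y)$, whence
\[
jw(F)\leq6z^2+o(1)=4.86+o(1).
\]

Fix $j$ so that $w_x\geq8/j$ and $w(F)\leq5/j$. At time $\frac j7\log n$, the expected number of isolated vertices is at most $n^{-1/7}$. At time $\frac j6\log n$, with probability tending to $1$, no loop has length $\log^2n$ or more. Choose $n^{1-o(1)}$ fibres at mutual distances at least $\log^2n$. The events that no shorter loop has crossed the boundary of one of these fibres are independent, and each has probability at least $n^{-5/6}$. With probability tending to $1$ one of them occurs, and then $\tau_n>\frac j6\log n$.
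\end{proof}

\appendix
\section{}
\begin{proof}[Proof of Proposition \ref{examples}]
\emph{Assumption (H1).} We have $\sum_i(1-\gamma_i)^2\varphi_i(x)^2=(Q^2)_{xx}=1/d$. So in cases (i) and (ii), (H1) holds with $\theta=1$ and $B=\max(1,\sup\gamma^{-2})$.

On a transitive graph, the left-hand side of (H1) equals $\frac1n\sum_{i\geq2}(1-\gamma_i)^2\gamma_i^{-1-\theta}$. On the hypercube, for $i$ uniform, $1-\gamma_i$ is distributed as the average of $d$ independent signs, and $\gamma=2/d$. Separating the terms with $\gamma_i<1/2$ and using Hoeffding's inequality, we get the bound $4/d+d^2e^{-d/8}$ for $\theta=1$. On $\ZZ_N^q$ the eigenvalues are indexed by the integer points $p\in(-N/2,N/2]^q$, and are at least $c|p|^2/N^2$. The sum $N^{-q}\sum_{p\neq0}(|p|/N)^{-5/2}$ is bounded for $q\geq3$, so we can take $\theta=1/4$.

\emph{Assumption (H2).} Let $F\ni x$ be connected, with $2\leq|F|\leq K$. Then
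\begin{equation}\label{surplus}
w(F)-w_x=\mu(\ell\text{ meets }F\text{ and }F^c,\ x\notin\ell)-\mu(x\in\ell\subset F).
\end{equation}

Suppose first that $d\to+\infty$. The loops of length two at another vertex of $F$ show that the first term is at least $(d-K)z^2/d^2$. The second term is at most $\sum_{k\geq2}(Kz/d)^k\leq2K^2z^2/d^2$. So \eqref{surplus} is at least $b/2$ for $d$ large.

Suppose next that $d\geq3$ and that the girth exceeds $K$. Then $F$ induces a tree. Let $F_i$ be the components of $F\setminus\{x\}$, and let $y_i\in F_i$ be the neighbour of $x$. Decomposing into excursions from $x$ gives
\[
g^F_{xx}=\frac1{1-a},\qquad a=\frac{z^2}{d^2}\sum_ig^{F_i}_{y_iy_i}.
\]
The same formula shows by induction that $g^{F_i}_{y_iy_i}\leq d/(d-1)\leq3/2$. Hence $a\leq1/(d-1)\leq1/2$, and the second term of \eqref{surplus} is $-\log(1-a)\leq1.4\,a$. The set $F_i$ is joined to $F^c$ by $e_i=(d-2)|F_i|+1$ edges. If $|F_i|=1$, then $e_i\geq2$ and $g^{F_i}_{y_iy_i}=1$. Otherwise $e_i\geq3$. In both cases $1.4\,g^{F_i}_{y_iy_i}\leq0.7\,e_i$. So \eqref{surplus} is at least $0.3\,(z^2/d^2)\sum_ie_i\geq b/5$.

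Finally, consider $\ZZ_N^q$ with $N>4K$. For a loop that visits the set $A$, let $t(A)$ be the number of $y$ such that $A+y$ meets both $F$ and $F^c$. By translation invariance,
\[
w(F)-w_x=\frac1n\int\big(t(A)-|A|\big)\,d\mu.
\]
We have $t(A)=|F-A|-|E|$, where $E=\{y:\ A+y\subset F\}$. If $E$ is empty, then $t(A)\geq|A|$. Otherwise $A$, $E$ and $F$ have diameter less than $K$, and can be treated as subsets of $\ZZ^q$. There the inequality $|A_1+A_2|\geq|A_1|+|A_2|-1$ holds for all nonempty finite sets. It gives $|F-A|\geq|F|+|A|-1$, and also $|F|\geq|E+A|\geq|E|+1$. So $t(A)\geq|A|$ in this case too.

The integrand is thus nonnegative, and we may keep only the loops of length two. They contribute $(|\partial F|-d)z^2/d^2$. Every line parallel to an axis that meets $F$ contains two edges of $\partial F$, and in some direction there are at least two such lines. Hence $|\partial F|\geq d+2$, and $w(F)-w_x\geq2b/d$.
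\end{proof}

\end{document}
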